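# Shift of the Bose-Einstein transition in classical field theory: exact coefficients and rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a weak repulsion $g$ changes the critical density of a classical Bose field with dispersion $|k|^\sigma$ on a $d$-dimensional lattice. We use correlation inequalities, with no resummation or scaling hypothesis. For $\sigma<3d/5$ we prove that the critical density decreases as $g^2$, and we obtain the coefficient exactly, even where the critical point is not Gaussian. At $\sigma=3d/5$ the decrease is proportional to $g^2\ln(1/g)$, again with an exact coefficient. For $3d/5<\sigma<2d/3$ it is of order $g^{(d-\sigma)/(2\sigma-d)}$. Finally, for the ordinary three-dimensional gas, where $\Delta T_c/T_c^0=c\,an^{1/3}$, we prove within classical field theory that $0.025<c<13.5$.

## I. Introduction

Mean field theory leaves the critical density of a uniform Bose gas unchanged, so the displacement of the transition measures correlations directly. These correlations must be evaluated at a critical point, where perturbation theory fails however weak the interaction. Our purpose is to calculate the displacement in a way that remains controlled at the transition.

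For a gas of density $n$ and scattering length $a>0$, one expects
$$\frac{\Delta T_c}{T_c^0}=-\frac23\frac{\Delta n_c}{n_c^0}=c\,an^{1/3},\tag{1}$$
where $n_c^0=\zeta(3/2)/\lambda^3$ and $\lambda$ is the thermal wavelength. Lee and Yang [1] proposed a linear law, but later calculations gave other powers of $a$ and both signs [2]. Baym, Blaizot, Holzmann, Laloë and Vautherin [3] reduced the leading correction to a problem in classical field theory. They deduced Eq. (1) by power counting, assuming that the scaled self-energy has a limit at the transition. Their preferred partial summation gave $c\simeq2.0$, with an error that could not be estimated.

The coefficient has since been approached in several ways. It equals $2.33$ for a large number of components [4]. Simulations of the classical field give $1.32\pm0.02$ [5] and $1.29\pm0.05$ [6], and a seven-loop resummation gives $1.27\pm0.11$ [7]. The next order in $a$ is also known [8], and the critical mass entering it was recently redetermined [9].

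Much less has been proved. The Bogoliubov free energy functional gives $c=1.49$ in a suitable limit [10]. For the quantum gas, Seiringer and Ueltschi [11] bounded the shift from above by a multiple of $(an^{1/3})^{1/2}$. Nam, Nguyen, Stuhl and Suhov [12] improved the constant. Neither bound fixes the order or the sign of the shift.

We take the classical field theory of Ref. [3] as our starting point and allow the dispersion to be $|k|^\sigma$ in dimension $d$. This shows which features of the shift are really non-perturbative. The critical point ceases to be Gaussian at $\sigma=d/2$ [13], yet we find that the leading shift can be calculated exactly up to $\sigma=3d/5$. The same threshold appears formally as a pole, at $d=10/3$, in the large-$N$ formula of Ref. [4]; poles of this kind go back to Symanzik [14].

For $d=3$, $\sigma=2$ we obtain numerical bounds on $c$. They are free of approximations but wide, and they do not compete in precision with the simulations. We do not prove the reduction of the quantum gas to a classical field.

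Our tools are the infrared bound [15] and the skeleton inequalities of Brydges, Fröhlich and Sokal [16]. We localize the latter so that they remain finite at the transition. As in Ref. [11], one side of the argument consists of bounding the density of a state known to be normal.

Section II defines the model and states the results. Section III derives the correlation inequalities, and Sec. IV turns them into bounds on the critical density. These are evaluated in Sec. V. Auxiliary estimates are collected in the Appendix.

## II. Classical field and ideal gas

We consider a complex field on a periodic lattice of $L^d$ sites, with $L$ even and weight $e^{-H}$, where
$$H=\sum_{x,y}\bar\psi_x\varepsilon_{xy}\psi_y+\sum_x\Big(r|\psi_x|^2+\frac g2|\psi_x|^4\Big),\qquad \varepsilon(k)=\Big[\sum_{i=1}^d(2-2\cos k_i)\Big]^{\sigma/2}.\tag{2}$$
Here $g>0$, $0<\sigma\le2$ and $\sigma<d$. We write $G(x)=\langle\psi_0\bar\psi_x\rangle$. The density is $\rho=G(0)$ and the susceptibility is $\chi=\hat G(0)$. Hats denote Fourier transforms, $*$ denotes convolution, and $\int_k$ is the average over the Brillouin zone.

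We use two established facts.

- **Ginibre's inequality** [17]. Even when $r$ depends on the site, $\langle\psi_x\bar\psi_y\rangle$ is non-negative and does not increase when any $r_z$ is raised.
- **The infrared bound** [15]. For uniform $r$ and $k\ne0$,
$$0\le\hat G(k)\le\hat C(k)\equiv1/\varepsilon(k).\tag{3}$$

The second requires reflection positivity. For $\sigma<2$ this holds because the hopping amplitudes are a positive superposition of the nearest-neighbor kernels $(-\Delta+s)^{-1}$.

For each $L$ we adjust $r$ to give the density $\rho$. Then $\chi$ increases with $\rho$. We call a density normal if $\chi$ stays bounded as $L\to\infty$, and define $\rho_c$ as the supremum of the normal densities. This is the criterion of Ref. [3]: the inverse Green's function vanishes at $k=0$ as the transition is approached from above.

The ideal gas has critical density $C(0)$. We set
$$D=C(0)-\rho,\qquad D_c=C(0)-\rho_c .$$
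In a normal state $D=\int_k(\hat C-\hat G)$, and Eq. (3) gives $|C(x)-G(x)|\le D$. At large distances
$$C(x)\sim A_\sigma|x|^{\sigma-d},\qquad A_s=\frac{\Gamma((d-s)/2)}{2^s\pi^{d/2}\Gamma(s/2)}.\tag{4}$$

We shall prove the following statements as $g\to0$, the limit $L\to\infty$ being taken first.

**(a)** For $\sigma<3d/5$,
$$D_c=2Ig^2\,[1+o(1)],\qquad I=\sum_xC(x)^3\int_k\frac{1-\cos k\cdot x}{\varepsilon(k)^2},\qquad 0<I<\infty.\tag{5}$$

**(b)** For $\sigma=3d/5$, with $S_d$ the area of the unit sphere in $\mathbb R^d$,
$$D_c=\frac6\sigma\,S_dA_\sigma^3|A_{2\sigma}|\;g^2\ln\frac1g\;[1+o(1)].\tag{6}$$

**(c)** For $3d/5<\sigma<2d/3$,
$$D_c\asymp g^{(d-\sigma)/(2\sigma-d)}.\tag{7}$$

**(d)** For $d=3$, $\sigma=2$ and all sufficiently small $g$,
$$3.5\times10^{-5}\le D_c/g\le1.83\times10^{-2}.\tag{8}$$

The constants implied by $\asymp$, $\lesssim$ and $O$ depend only on $d$ and $\sigma$. For $d\ge3$ these four cases cover every $\sigma\le2$.

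Case (d) is the theory of Ref. [3] with a lattice cutoff. For lattice spacing $\ell_0$ one has $g=32\pi^2a\ell_0/\lambda^2$ and $\Delta n_c=-4\pi D_c/(\lambda^2\ell_0)$. Hence
$$c=\frac{256\pi^3}{3\zeta(3/2)^{4/3}}\frac{D_c}{g}\simeq735.4\,\frac{D_c}g,$$
and Eq. (8) gives $0.025<c<13.5$.

We often use the following comparison of diagrams. In momentum space, a vacuum diagram is an integral of the product of the Fourier transforms of its lines. If these transforms are non-negative, the diagram increases when any of them is increased.

All inequalities below are first derived at finite $L$ with $\chi$ bounded. Error diagrams are then bounded by comparison with the continuous function $\min(\sup_L\chi,\hat C)$, or a similar majorant, whose momentum sums converge to integrals. The one diagram that we need from below, $\sum G^3h^2$ in Eq. (20), has non-negative terms. It passes to a subsequential limit of $G$ by Fatou's lemma. We therefore omit terms that vanish as $L\to\infty$.

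## III. Inequalities for the correlations

### A. Random walks

The matrix $-\varepsilon$ generates a continuous-time random walk. Let $\int_{a\to b}$ denote the expectation over walks that start at $a$, restricted to those that end at $b$, and integrated over all durations. Let $t_z$ be the time spent at $z$, and put
$$Z(t)=\Big\langle\exp\Big[-\sum_z\big(rt_z+gt_z|\psi_z|^2+\tfrac g2t_z^2\big)\Big]\Big\rangle .$$
The random walk representation [18], valid also for site-dependent $r$, states that
$$G_{ab}\equiv\langle\psi_a\bar\psi_b\rangle=\int_{a\to b}Z(t),\qquad\langle\psi_a\bar\psi_b\psi_c\bar\psi_d\rangle=F(ab;cd)+F(ad;cb),$$
where $F(ab;cd)=\int_{a\to b}\int_{c\to d}Z(t+t')$.

A superscript $t$ will mean that $r$ is replaced by $r+gt_z$. Then $Z(t+t')=Z(t)Z^t(t')$, and Ginibre's inequality gives $G^t\le G$. Consequently
$$X(ab;cd)\equiv G_{ab}G_{cd}-F(ab;cd)=\int_{a\to b}Z(t)\,[G_{cd}-G^t_{cd}]\ge0.\tag{9}$$
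Cutting a walk at its visits to $z$ and $y$, and again using $G^t\le G$, we obtain
$$\int_{a\to b}Z\,t_z=G_{az}G_{zb}-X(az;zb),\qquad\int_{a\to b}Z\,t_zt_y\le G_{zy}(G_{az}G_{yb}+G_{ay}G_{zb}).\tag{10}$$

### B. Second and third order

The response of $G^t$ to a local potential is
$$S^t(cd;z)\equiv-\frac{\partial G^t_{cd}}{\partial r_z}=G^t_{cz}G^t_{zd}-X^t(cz;zd)-X^t(cd;zz)\le G_{cz}G_{zd}.\tag{11}$$
Integrating along $\theta t$, $0\le\theta\le1$, gives
$$G_{cd}-G^t_{cd}\le g\sum_zt_zG_{cz}G_{zd}.\tag{12}$$
With Eqs. (9) and (10), this yields the second-order inequality of Ref. [16]:
$$0\le X(ab;cd)\le g\sum_zG_{az}G_{bz}G_{cz}G_{dz}.\tag{13}$$
It holds for $X^t$ as well.

For a bound in the opposite direction, we keep only part of the repulsion exerted by the walk. Choose any function $0\le\eta_z\le1$, and write $G_z=G_{0z}$. Ginibre's inequality implies
$$G_{00}-G^t_{00}\ge G_{00}-G^{\eta t}_{00}=g\int_0^1d\theta\sum_z\eta_zt_z\,S^{\theta\eta t}(00;z).$$
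Equations (11)–(13) give
$$S^{\theta\eta t}(00;z)\ge G_z^2-2g\sum_yG_y^2G_{zy}^2-2g\theta\sum_y\eta_yt_y\,G_yG_{yz}G_z .$$

We insert this in Eq. (9) for $X(x)\equiv X(0x;00)$ and use Eq. (10). In the first term, $X(0z;zx)$ is bounded by Eq. (13). The last term produces two sums, which are equal after exchanging $y$ and $z$; there we use $\eta_y\le1$. The result is
$$X(x)\ge g\sum_z\eta_zG_z^3G_{zx}-g^2\sum_{z,y}\eta_zG_{zy}^2\big(G_z^2G_yG_{yx}+4G_y^2G_zG_{zx}\big).\tag{14}$$
For $\eta=1$ this is the usual third-order skeleton inequality. A decaying $\eta$ keeps the last term finite when $\chi$ diverges.

### C. Equation for the Green's function

Integration by parts with respect to $\bar\psi_0$, together with $\langle|\psi_0|^2\psi_0\bar\psi_x\rangle=2\rho G(x)-2X(x)$, gives the exact equation
$$[\varepsilon(k)+\nu]\,\hat G(k)=1+2g\hat X(k),\qquad\nu=r+2g\rho.\tag{15}$$
Neglecting $X$ is the Hartree-Fock approximation, which gives $D_c=0$. We instead write
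$$2gX=2g^2\,G^3*G-R,\qquad0\le R\le10g^3\,\big[G\,(G^2*G^2)\big]*G,\tag{16}$$
where the bounds follow from Eq. (13) and from Eq. (14) with $\eta=1$.

Below, $Y_\kappa$ denotes the non-negative kernel with $\hat Y_\kappa=1/(\varepsilon+\kappa)$.

## IV. Bounds on the critical density

### A. Upper bound on the shift

Fix $\mu>0$ and choose $r$ so that $\chi=1/\mu$. Every lower density is normal, so an upper bound on $D$ in this state is an upper bound on $D_c$.

Equation (15) at $k=0$ gives $\nu=\mu[1-\hat R(0)]+2g^2\widehat{G^3}(0)$. Eliminating $\nu$, we have
$$(\varepsilon+\mu)\hat G=1-2g^2\big[\widehat{G^3}(0)-\widehat{G^3}(k)\big]\hat G+\mu\hat R(0)\hat G-\hat R.\tag{17}$$
We multiply by $\hat Y_\mu$, integrate over $k$, and discard the non-negative term containing $\hat R(0)$.

Let $\hat C'$ be any continuous majorant of $\hat G$, and set
$$\delta=C'(0)-\rho,\qquad W'=Y_\mu*C'.$$
The bracket in Eq. (17) is non-negative, because $G(x)\ge0$. The factor $\hat G$ multiplying it may therefore be replaced by $\hat C'$. Inside the bracket we use $\widehat{G^3}(0)\le\widehat{C'^3}(0)$ and
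$$\sum_xW'(C'^3-G^3)=\sum_xW'(C'-G)(C'^2+C'G+G^2)\le3\delta\max_k\widehat{W'C'^2}(k).$$
Bounding $R$ by Eq. (16) and comparing diagrams, we arrive at
$$Y_\mu(0)-\rho\le6g^2\delta\,T_1+2g^2T_2+10g^3T_3,\tag{18}$$
where
$$T_1=\max_k\widehat{W'C'^2},\qquad T_2=\int_k\hat W'\big[\widehat{C'^3}(0)-\widehat{C'^3}(k)\big],\qquad T_3=\sum_xW'C'\,(C'^2*C'^2).\tag{19}$$

### B. Lower bound on the Hartree-Fock parameter

We now consider an arbitrary normal state and seek bounds independent of $\chi$. Take an even, summable function $w\ge0$ with $\hat w\ge0$. Put $W=w*G$ and $h=W/W(0)$, so that $0\le h\le1$.

Equations (3) and (15) imply
$$0\le\int_k\hat w\,(1-\varepsilon\hat G)=\nu W(0)-2g\sum_xw(x)X(x).$$
Using Eq. (14) with $\eta=h$, we find
$$\frac\nu{2g^2}\ge\sum_xG^3h^2-gE[G,h],\qquad E[G,h]=\sum_{z,y}h_zG_{zy}^2\big(G_z^2G_yh_y+4G_y^2G_zh_z\big).\tag{20}$$

It remains to express this in terms of the ideal gas. Let $W_0=w*C$, $h_0=W_0/W_0(0)$ and $q=W_0(0)/W(0)$. The infrared bound gives
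$$1\le q\le\Big[1-\frac{D\max\hat w}{W_0(0)}\Big]^{-1},\qquad\hat h\le q\hat h_0,\qquad1-h\le q(1-h_0),\tag{21}$$
provided the bracket is positive. By convexity,
$$G^3\ge C^3-3DC^2,\qquad h^2\ge h_0^2-2(q-1)h_0(1-h_0).$$
Comparing diagrams in the remaining negative terms, we conclude that $\nu\ge\nu_0$, with
$$\frac{\nu_0}{2g^2}=\sum_xC^3h_0^2-2(q-1)\sum_xC^3h_0(1-h_0)-3q^2D\sum_xC^2h_0^2-gq^2E[C,h_0].\tag{22}$$

### C. Lower bound on the shift

Let $\Phi(k)$ be any function satisfying $\Phi(k)\le\nu_0-2g^2\widehat{C^3}(k)$. For any $\kappa>0$, Eqs. (3), (13) and (15) give
$$D=\int_k\hat C\,(1-\varepsilon\hat G)\ge\int_k\hat Y_\kappa(1-\varepsilon\hat G)\ge\int_k\hat Y_\kappa\hat G\,\big(\nu-2g^2\widehat{G^3}\big)\ge\int_k\hat Y_\kappa\hat G\,\Phi.$$
Writing $\hat G=\hat C-(\hat C-\hat G)$, we obtain
$$D\,\big[1+\sup_k\hat Y_\kappa\Phi_+\big]\ge\int_k\hat Y_\kappa\hat C\,\Phi,\tag{23}$$
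where $\Phi_+$ is the positive part of $\Phi$. This holds however close the state is to the transition.

## V. Explicit calculations

### A. Dispersions with $\sigma<2d/3$

For a large length $\ell$, set $\kappa=\ell^{-\sigma}$ and define
$$B(\ell)=\begin{cases}1,&\sigma<d/2\\ \ln\ell,&\sigma=d/2\\ \ell^{2\sigma-d},&\sigma>d/2,\end{cases}\qquad P(\ell)=\begin{cases}1,&\sigma<3d/5\\ \ln\ell,&\sigma=3d/5\\ \ell^{5\sigma-3d},&\sigma>3d/5.\end{cases}$$
The second-order integral with an infrared cutoff is
$$I(\ell)=\int_k\hat Y_\kappa\hat C\,\big[\widehat{C^3}(0)-\widehat{C^3}(k)\big].\tag{24}$$
As shown in the Appendix, $I(\ell)\asymp P(\ell)$. In case (a), $I(\ell)$ increases to $I$. In case (b), $I(\ell)\sim S_dA_\sigma^3|A_{2\sigma}|\ln\ell$.

#### 1. Upper bounds

In Eq. (18) take $\mu=\kappa$ and $\hat C'=\min(1/\kappa,\hat C)$. This majorizes $\hat G$, since $G(x)\ge0$ implies $\hat G\le\chi$. We have $\delta\le D$ and $C(0)-Y_\kappa(0)\lesssim\kappa B$. The Appendix gives
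$$T_1\lesssim B^2,\qquad T_2\le I(\ell)+O(\kappa B^3),\qquad T_3\lesssim BP .$$
If $gB$ is smaller than a suitable constant, it follows that
$$D_c\le[1+O(g^2B^2)]\,\big[2g^2I(\ell)+O(\kappa B+g^3BP)\big].\tag{25}$$

In case (a) choose $\kappa=g^3$. Then $gB\to0$, and the error is $o(g^2)$.

In case (b) choose $\kappa=g^3\ln(1/g)$. Then $gB=[\ln(1/g)]^{-1/3}$ and $\ln\ell\sim(3/\sigma)\ln(1/g)$. The error is of order $g^2[\ln(1/g)]^{2/3}$.

In case (c) fix $gB$ at a small constant. Every term is then $O(\ell^{\sigma-d})$, and $\ell\asymp g^{-1/(2\sigma-d)}$.

This proves the upper bounds in Eqs. (5)–(7).

#### 2. Lower bounds

Introduce a second length $\ell'$ and take $\hat w=\exp(-\ell'^\sigma\varepsilon)$. This is a transition kernel of the walk, so $w\ge0$. We have $W_0(0)\asymp\ell'^{\sigma-d}$.

If $D\le W_0(0)/2$, then $q\le2$. Equation (22) and the Appendix give
$$\nu_0\ge2g^2\widehat{C^3}(0)-O\big(g^2[Q(\ell')+gP(\ell')]\big).$$
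Here $Q(\ell')\to0$ as $\ell'\to\infty$, and $Q(\ell')=\ell'^{3\sigma-2d}$ in cases (b) and (c). Inserting this in Eq. (23), we find
$$D\,[1+O(g^2B(\ell)^2)]\ge2g^2I(\ell)-O\big(g^2B(\ell)\,[Q(\ell')+gP(\ell')]\big).\tag{26}$$
Thus every normal state satisfies either Eq. (26) or $D>W_0(0)/2$.

In case (a) let first $g\to0$, then $\ell'\to\infty$, and finally $\ell\to\infty$. This gives $\liminf D_c/g^2\ge2I$.

In case (b) take $\ell'=\ell$, with $\ell^{\sigma-d}=g^2\ln^2(1/g)$. Then $gB=1/\ln(1/g)$, the error in Eq. (26) is $O(g^2)$, and again $\ln\ell\sim(3/\sigma)\ln(1/g)$. The alternative $D>W_0(0)/2$ gives a still larger shift.

In case (c) take $\ell'=N\ell$. Relative to the main term, the error is of order
$$N^{3\sigma-2d}+gB(\ell)N^{5\sigma-3d}.$$
We fix $N$ large and then fix $gB(\ell)$ at a small constant. Both alternatives give $D\gtrsim\ell^{\sigma-d}$.

This completes the proof of Eqs. (5)–(7).

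### B. Quadratic dispersion in three dimensions: upper bound

For nearest-neighbor hopping, the Appendix provides the stronger majorant
$$\hat G\le\hat C'=\hat Y_\mu/(1-\mu/4).\tag{27}$$
Set $\mu=p^2$, with $p$ proportional to $g$. Then
$$\delta=Y_\mu(0)-\rho+O(g^2),\qquad D=p/4\pi+\delta+O(g^2).$$

The diagrams in Eq. (19) are convergent at short distances and decay exponentially beyond $1/p$. By dominated convergence, their leading terms follow from the continuum kernels
$$C'=\frac{e^{-p|x|}}{4\pi|x|},\qquad W'=\frac{e^{-p|x|}}{8\pi p}.$$
Direct integration gives
$$T_1=\frac1{96\pi^2p^2},\qquad T_2=\frac{\ln(4/3)}{128\pi^3p},$$
and
$$T_3=\int\frac{d^3k}{(2\pi)^3}\Big[\frac{\arctan(k/2p)}{4\pi k}\Big]^2\frac1{8\pi p\,(k^2+4p^2)}=\frac1{12288\pi^2p^2}.$$

Up to $o(g)$, Eq. (18) therefore reads
$$\delta\Big(1-\frac{g^2}{16\pi^2p^2}\Big)\le\frac{g^2\ln(4/3)}{64\pi^3p}+\frac{10g^3}{12288\pi^2p^2}.\tag{28}$$
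For $p=0.16\,g$, the bracket exceeds $0.752$ and the right side is less than $4.13\times10^{-3}g$. Hence $\delta<5.50\times10^{-3}g$. Adding $p/4\pi<1.274\times10^{-2}g$ proves the upper bound in Eq. (8).

### C. Quadratic dispersion in three dimensions: lower bound

We may suppose that $D\le4\times10^{-5}g$, since otherwise there is nothing to prove. Take $w=Y_{p^2}$ with $p=1.6\,g$. In the limit $g\to0$,
$$W_0(0)=\frac1{4\pi p},\qquad h_0=\frac{1-e^{-p|x|}}{p|x|},$$
and Eq. (21) gives $q\le1.00032$.

The last three terms of Eq. (22) converge at short distances. With $\beta=2\ln2-\frac12$, their continuum values are determined by
$$16\pi^2\sum_xC^3h_0(1-h_0)=\beta,\qquad16\pi^2\sum_xC^2h_0^2=\frac{8\pi\ln2}p,$$
$$16\pi^2E[C,h_0]\le\frac1p\Big(\frac{\pi\ln2}2+\frac{\pi^3}{64}\Big)<\frac{1.574}p.\tag{29}$$
The last estimate is derived in the Appendix.

The first term of Eq. (22) depends logarithmically on the lattice cutoff, as does $\widehat{C^3}(k)$. Since $C(x)=1/(4\pi|x|)+O(|x|^{-3})$, this dependence cancels in their difference. For $k$ of order $g$,
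$$16\pi^2\Big[\sum_xC^3h_0^2-\widehat{C^3}(k)\Big]\to\int_0^\infty\frac{dx}x\Big[h_0^2-\frac{\sin kx}{kx}\Big]=\ln\frac kp-\beta.\tag{30}$$
Over the whole Brillouin zone the left side is $O(1+|\ln(|k|/g)|)$. We may thus use dominated convergence in Eq. (23).

Collecting terms, the limiting lower bound on $\nu_0-2g^2\widehat{C^3}(k)$ is $(g^2/8\pi^2)\ln(k/k_*)$, where
$$\ln\frac{k_*}g\le\ln1.6+(2q-1)\beta+q^2\Big(\frac{1.574}{1.6}+\frac{24\pi\ln2}{1.6}\cdot4\times10^{-5}\Big)<2.35 .$$
We may therefore use $k_*=10.5\,g$. Choosing $\kappa=(ek_*)^2$, the right side of Eq. (23) becomes
$$\frac{g^2}{16\pi^4}\int_0^\infty dk\,\frac{\ln(k/k_*)}{k^2+e^2k_*^2}=\frac{g^2}{32\pi^3ek_*}>3.53\times10^{-5}g.$$
The supremum on the left side is at most $g^2/(16\pi^2ek_*^2)+o(1)<10^{-4}$. This proves the lower bound in Eq. (8).

## VI. Conclusion

We have determined the order and the sign of the shift of the critical density for a family of classical Bose fields that includes the model of Ref. [3]. For $\sigma\le3d/5$ we have also determined its coefficient exactly. In three dimensions the shift is quadratic in the coupling for $\sigma<9/5$ and acquires a logarithm at $\sigma=9/5$. Its exponent then decreases as $(3-\sigma)/(2\sigma-3)$, reaching the linear law at $\sigma=2$.

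No knowledge of the critical region was needed. The infrared bound prevents the soft modes from cancelling the depletion of the harder ones. A normal state of moderate correlation length limits how much they can add to it. For $\sigma\le3d/5$ the resulting uncertainty is of higher order, even when the critical exponents are non-trivial. For larger $\sigma$ it is comparable to the shift itself.

This is why, for the ordinary gas, we obtain only $0.025<c<13.5$. The simulations remain far more precise, and we have not proved that $D_c/g$ converges as $g\to0$. Our results also concern the point where the susceptibility diverges. That a condensate appears at exactly this density is assumed in Ref. [3] and is not proved here.

## Appendix

**Power counting for $\sigma<2d/3$.** We use $\varepsilon(k)\asymp|k|^\sigma$ and Eq. (4). The latter follows by writing $C$ as a superposition of lattice heat kernels and applying the local limit theorem. Splitting the momentum integrals at $1/\ell$ and $1/|x|$ gives
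$$\int_k\hat Y_\kappa\hat C\asymp B(\ell),\qquad\widehat{C^2}(k)\lesssim B(2+1/|k|),$$
$$K(x)\equiv\int_k\hat Y_\kappa\hat C\,(1-\cos k\cdot x)\lesssim B\big(2+\min(|x|,\ell)\big).$$
For $\sigma>d/2$ and $x\neq0$ the last estimate is two-sided. In that range, rescaling $k$ shows that $K\sim|A_{2\sigma}||x|^{2\sigma-d}$ when $1\ll|x|\ll\ell$.

Since $I(\ell)=\sum_xC^3K$, we obtain $I(\ell)\asymp P(\ell)$. The limit in case (a) follows by monotone convergence. In case (b) the sites with $|x|>\ell$ contribute $O(1)$, and the others give the stated logarithm.

Using $1-\cos k\cdot x\lesssim|k|^\sigma|x|^\sigma$ for $|x|\le\ell$, we also have
$$\widehat{C^3}(0)-\widehat{C^3}(k)\lesssim|k|^\sigma\sum_{0<|x|\le\ell}|x|^{4\sigma-3d}+\ell^{3\sigma-2d}\lesssim(\varepsilon+\kappa)B^2.$$
This bounds the supremum in Eq. (23).

For $\hat C'=\min(1/\kappa,\hat C)$, both $\int_k\hat W'$ and $\max\widehat{C'^2}$ are $O(B)$, so $T_1\lesssim B^2$. The functions $\hat C$ and $\hat C'$ differ only for $|k|\lesssim1/\ell$. Therefore
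$$0\le\widehat{C^3}(k)-\widehat{C'^3}(k)\le3\int_{|k'|\lesssim1/\ell}\hat C(k')\,\widehat{C^2}(k-k')\lesssim\ell^{\sigma-d}B\lesssim\kappa B^2,$$
which gives the estimate of $T_2$. By rearrangement,
$$T_3\lesssim B\int_k\min(\ell^\sigma,|k|^{-\sigma})\,B\big(2+\min(\ell,1/|k|)\big)^2\lesssim BP.$$

For $\hat w=e^{-\ell'^\sigma\varepsilon}$ we have $W_0\le C$ pointwise. Hence
$$h_0\lesssim\min\big(1,(\ell'/|x|)^{d-\sigma}\big),\qquad1-h_0\lesssim\min(1,|x|^2/\ell'^2).$$
It follows that $\sum C^2h_0^2\lesssim B(\ell')$. When $D\lesssim\ell'^{\sigma-d}$, both $\sum C^3(1-h_0)$ and $D\sum C^2h_0^2$ tend to zero. For $\sigma\ge3d/5$ both are $O(\ell'^{3\sigma-2d})$. These are the terms collected in $Q$.

Finally, consider $E[C,h_0]$. For $\sigma<3d/5$ it is at most $5\int_k\hat C\,(\widehat{C^2})^2<\infty$. For $\sigma\ge3d/5$ we use
$$(C^2*C^2)(y)\lesssim|y|^{4\sigma-3d},\qquad[(h_0C^2)*C^2](y)\lesssim B(\ell')|y|^{2\sigma-2d}\quad(|y|>\ell').$$
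The second bound follows by separating the sites within $|y|/2$ of $y$ from the rest. Summing against $Ch_0^2$ or $Ch_0$ gives $E\lesssim P(\ell')$.

**Proof of Eq. (27).** We use the standard transfer matrix representation [19]. For nearest-neighbor hopping the transfer matrix is positive. At fixed transverse momentum, $G$ is therefore a non-negative combination of the functions $\cosh[\omega(x_1-L/2)]$, for $0\le x_1\le L$.

With $t_1=2-2\cos k_1$, it follows that $\hat G$ has the form
$$f(t_1)=\sum_j\frac{c_j}{a_j+t_1},\qquad c_j\ge0,\quad a_j>0,$$
apart from a possible non-negative addition at $k_1=0$. The function $1/f$ is concave, being a harmonic sum of positive affine functions.

Put $U=1/\hat G-\varepsilon$. Interpolating between $k_1=0$ and $k_1=\pi$, where $U\ge0$ by Eq. (3), gives
$$U(k)\ge(1-t_1/4)\,U(0,k_2,k_3).$$
Repeating this in the other directions, we obtain $U\ge\mu\prod_i(1-t_i/4)\ge\mu(1-\varepsilon/4)$. Equation (27) follows.

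**The integrals in Eqs. (29) and (30).** Let $h_0(y)=(1-e^{-y})/y$, and let $\gamma$ be Euler's constant. As $s\to0$, the Mellin transforms of $h_0$ and of $\sin y/y$ are both $1/s+1-\gamma+O(s)$. That of $h_0^2$ is
$$\Gamma(s-2)(2^{2-s}-2)=1/s+1-\gamma-\beta+O(s).$$
This gives the two integrals containing $\beta$. We also have $\int_0^\infty h_0^2\,dy=2\ln2$.

In the continuum $\widehat{C^2}=1/(8k)$, so $C^2*C^2=C/64$. The second term of $E$ is thus $\frac1{16}\sum C^2h_0^2$, which contributes $\pi\ln2/2$ to the bracket in Eq. (29).

For the first term write $h_0=\int_0^1e^{-\theta p|x|}d\theta$ and $y=k/p$. Then
$$16\pi^2\int_k\widehat{h_0C^2}\;\widehat{h_0C}\;\widehat{C^2}=\frac1{4\pi p}\int_0^\infty\frac{dy}y\arctan\frac1y\int_0^1d\theta\,\arctan\frac y\theta .$$
Using $\arctan z\le(\pi/2)z/\sqrt{1+z^2}$ twice, and setting $y=\sinh u$, we bound the double integral by
$$\frac{\pi^2}4\int_0^\infty\ln\coth\frac u2\,du=\frac{\pi^4}{16}.$$
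This contributes the remaining $\pi^3/64$.
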